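\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\enc}[1]{\langle #1\rangle}
\newcommand{\unit}{\mathbf{e}}
\newcommand{\BP}{\textup{\textsc{$k$-Bin Packing}}\xspace}
\newcommand{\SSum}{\textup{\textsc{Subset Sum}}\xspace}
\newcommand{\Tab}{\textup{\textsc{Table Subset Sum}}\xspace}
\newcommand{\Flow}{\textup{\textsc{All-or-Nothing Flow}}\xspace}
\newcommand{\Clique}{\textup{\textsc{Clique}}\xspace}
\newcommand{\Problem}[4]{\begin{center}
\begin{tabularx}{0.95\textwidth}{lX}
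\multicolumn{2}{l}{#1}\\
\textbf{Input:} & #2\\
\textbf{Parameter:} & #3\\
\textbf{Question:} & #4
\end{tabularx}\end{center}}

\title{Bin Packing after ETH: An Equivalence with Subset Sum\\
and Tight Lower Bounds for Multi-Machine Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dynamic programming decides in time $\Oh(nT^{k-1})$ whether $n$ items fit into $k$ bins of capacity~$T$. Bringmann, D\"urr and W\k{e}grzycki ruled out time $2^{o(n)}T^{o(k)}$ under the Exponential Time Hypothesis (ETH), but refutations of ETH have since been announced. We prove their lower bound under the weakest possible assumption: it holds \emph{if and only if} Subset Sum with target $t$ cannot be solved in time $2^{o(n)}t^{o(1)}$. This assumption follows from ETH and, to our knowledge, remains open. As a consequence, the optimal exponent of $T$ is either $\Theta(k)$, or zero for every $k$. We also reduce $k$-Clique in polynomial time to unary Bin Packing with only $2k$ bins.

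For scheduling on $k$ machines we reduce from Subset Sum with no loss in the exponent. Time $2^{o(n)}T^{k-1-\eps}$ for $P_k|r_j|C_{\max}$, $P_k||\Sigma U_j$ or $P_k||\Sigma w_jC_j$, or time $2^{o(n)}T^{k-\eps}$ for $P_k||\Sigma p_jU_j$, would solve Subset Sum in time $2^{o(n)}t^{1-\eps/k}$. These bounds previously rested on the Strong ETH. The exact exponent of Bin Packing itself remains open.
\end{abstract}

\section{Introduction}

An instance of \BP consists of $n$ positive integers and a capacity $T$. It asks whether the integers can be distributed over $k$ bins so that no load exceeds $T$. For fixed $k\ge2$, the classical dynamic program takes time $\Oh(nT^{k-1})$~\cite{LM}.

The case of two bins is essentially \SSum, which asks whether some of $n$ given integers add up to a target $t$. For this problem, the Exponential Time Hypothesis (ETH) excludes time $2^{o(n)}t^{o(1)}$~\cite{BLT,JLL}, and its strong version (SETH) excludes time $2^{o(n)}t^{1-\eps}$~\cite{ABHS}.

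In October 2026, two preprints announced subexponential algorithms for 3-SAT~\cite{OAI,Cla}. A refutation of the Set Cover Conjecture followed~\cite{CMZ,KKN}, and other bases for lower bounds are being explored~\cite{MIT,Mol}. We use none of these results, but if they are correct then every lower bound that assumes ETH or SETH is vacuous. To our knowledge no subexponential algorithm for \SSum has been found. The best bound in terms of $n$ that we know of is $\Oh(2^{0.49n})$~\cite{OAIss}.

\subsection{Fine-grained Complexity of Bin Packing without ETH}

Jansen, Kratsch, Marx and Schlotter~\cite{JKMS} showed that ETH excludes time $(nT)^{o(k/\log k)}$ for \BP. The work closest to ours is by Bringmann, D\"urr and W\k{e}grzycki~\cite[Theorem~1.1]{BDW}, who strengthened this to $2^{o(n)}T^{o(k)}$. Their instances encode sparse 3-CNF formulas, so they are no evidence of hardness once 3-SAT is easy. Our main result identifies the assumption that is both necessary and sufficient for their conclusion.

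\begin{theorem}\label{thm:main}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] \SSum cannot be solved in time $2^{o(n)}t^{o(1)}$.
\item[(ii)] \BP cannot be solved in time $2^{o(n)}T^{o(k)}$.
\item[(iii)] There is a $\delta>0$ such that, for every $k\ge2$, \BP cannot be solved in time $\Oh(2^{\delta n/k^2}T^{\delta k})$.
\item[(iv)] For some $k\ge2$, \BP cannot be solved in time $2^{o(n)}T^{o(1)}$.
\end{enumerate}
\end{theorem}

The theorem is unconditional. As ETH implies (i), it contains~\cite[Theorem~1.1]{BDW}. It also shows that an exponent $o(k)$ would improve itself to an exponent $o(1)$ for each fixed $k$.

All our reductions are deterministic, so the theorem can be read for deterministic or for randomised algorithms. In the second reading, (i) just says that \SSum on arbitrary integers needs time $2^{\Omega(n)}$. Indeed, reduction modulo a random prime shortens the integers of an instance $I$ to $\Oh(n+\log|I|)$ bits~\cite{HN}.

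To make the $o(\cdot)$-notation precise, we define
\begin{align*}
\beta_k&:=\inf\{\gamma\ge0:\text{for all $\delta>0$, \BP is solvable in time }\Oh(2^{\delta n}T^\gamma)\},\\
\sigma&:=\inf\{\gamma\ge0:\text{for all $\delta>0$, \SSum is solvable in time }\Oh(2^{\delta n}t^\gamma)\},\\
\tau&:=\inf\{\gamma\ge0:\text{\SSum is solvable in time }\Oh((2^nt)^\gamma)\}.
\end{align*}
Statement (i) means $\tau>0$, statement (ii) means $\beta_k\ne o(k)$, and statement (iv) means that some $\beta_k$ is positive. We have $\tau\le\sigma\le1$, and the definitions show that $\tau=0$ implies $\sigma=0$. The equivalence has the following quantitative form.

\begin{theorem}\label{thm:quant}
For every $k\ge2$ we have $\lfloor k/2\rfloor\,\tau\le\beta_k\le(k-1)\,\sigma$.
\end{theorem}

Applications in parameterised complexity, such as those in~\cite[Appendix~B]{BDW}, start from Bin Packing with unary numbers. For this setting we reduce from \Clique. The reduction of~\cite{JKMS} spends bins on every edge of the pattern graph, hence quadratically many on a clique. Linearly many suffice.

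\begin{theorem}\label{thm:clique}
Given an $N$-vertex graph $G$ and $2\le r\le N$, one can compute in time $N^{\Oh(1)}$ a Bin Packing instance with $2r$ bins and $n,T\le N^{\Oh(1)}$ that is feasible if and only if $G$ has an $r$-clique. The hidden constants do not depend on $r$.
\end{theorem}

Thus an $f(k)(nT)^{o(k)}$-time algorithm for \BP would find $r$-cliques in time $f(2r)N^{o(r)}$.

\paragraph{What we do not prove.}
The most desirable statement is $\beta_k=(k-1)\sigma$. It would settle the question in~\cite{BDW} about time $2^{o(n)}T^{k-1-\eps}$ by reducing it to the same question for \SSum. We prove only its upper bound. Proposition~\ref{prop:limit} shows that our route to the lower bound cannot reach exponent $k-1$ for $k\ge4$. Also, the coefficient of $n$ in (iii) depends on $k$, whereas the one in~\cite[Lemma~4.1]{BDW}, for a variant with multisets and targets, does not. This makes no difference to (ii).

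\subsection{Fine-grained Complexity of Scheduling without SETH}

For scheduling on $k$ identical machines we do obtain the exact exponents. We consider four objectives: the makespan under release dates ($P_k|r_j|C_{\max}$), the number of tardy jobs ($P_k||\Sigma U_j$), the weighted sum of completion times ($P_k||\Sigma w_jC_j$), and the processing time of tardy jobs ($P_k||\Sigma p_jU_j$). Here $T$ is the total processing time. The first three problems are solvable in time $n^{\Oh(1)}T^{k-1}$ and the last in time $n^{\Oh(1)}T^k$; see~\cite{BDW} for the history.

\begin{theorem}\label{thm:sched}
Fix $k\ge2$. \SSum reduces in polynomial time to the decision version of
\begin{enumerate}
\item[(a)] each of $P_k|r_j|C_{\max}$, $P_k||\Sigma U_j$ and $P_k||\Sigma w_jC_j$, with $\Oh(n)$ jobs and $T\le t^{1/(k-1)}n^{\Oh(1)}$;
\item[(b)] $P_k||\Sigma p_jU_j$, with $\Oh(n)$ jobs and $T\le t^{1/k}n^{\Oh(1)}$.
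\end{enumerate}
\end{theorem}

Lowering the exponent of $T$ by $\eps$ for any of these problems therefore gives exponent $1-\eps/k$ for \SSum. This holds whether the other factor is $2^{o(n)}$ or $n^{\Oh(1)}$. Since SETH implies $\sigma=1$~\cite{ABHS}, the scheduling bounds of~\cite{BDW} follow. Table~\ref{tab} compares the assumptions.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Problem & Excluded time & Assumed in~\cite{BDW} & Assumed here\\
\midrule
\BP & $2^{o(n)}T^{o(k)}$ & ETH & $\sigma>0$ (also necessary)\\
\BP & $f(k)(nT)^{o(k)}$ & ETH & no $f(r)N^{o(r)}$ for \Clique\\
$P_k|r_j|C_{\max}$, $P_k||\Sigma U_j$ & $2^{o(n)}T^{k-1-\eps}$ & SETH & $\sigma=1$\\
$P_k||\Sigma w_jC_j$ & $2^{o(n)}T^{k-1-\eps}$ & SETH & $\sigma=1$\\
$P_k||\Sigma p_jU_j$ & $2^{o(n)}T^{k-\eps}$ & SETH & $\sigma=1$\\
\bottomrule
\end{tabular}
\caption{Lower bounds and the assumptions behind them.}\label{tab}
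\end{table}

\section{Technical Overview}

\subsection{From Subset Sum to Bin Packing}

Cutting each number into $r$ digits turns \SSum into $r$ equations with coefficients of size about $t^{1/r}$. We would like one bin to check each equation. However, every variable occurs in every equation, so all these bins must agree on all $n$ variables, and each of them has only $\Oh((n+\log t)/r)$ bits. The communication channels of~\cite{BDW} pay for each occurrence of a variable. That is affordable for a sparse formula, but here it would cost $\Omega(n)$ bits per bin.

We therefore let different bins check the equations and the agreement. The following intermediate problem expresses this. Its layout is inspired by Marx's grid tiling technique~\cite{Marx}.

\Problem{\Tab}
{An integer $r$; $m$ entries, each entry $e$ having a row and a column in $\{1,\dots,r\}$, a row value $\rho_e\in\Z$ and a column value $\kappa_e\in\Z$; targets $R_1,\dots,R_r,C_1,\dots,C_r\in\Z$.}
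{$A:=\max\{1,\max_e|\rho_e|\}$ and $B:=\max\{1,\max_e|\kappa_e|\}$.}
{Can one select entries so that their row values sum to $R_i$ in each row $i$, and their column values sum to $C_j$ in each column $j$?}

Column $j$ checks the $j$-th equation. Row $i$ owns $n/r$ variables and checks that it gives the same values to all columns. By strict convexity, testing $r$ numbers for equality costs little more than the length of one of them. This idea goes back to Behrend~\cite{Beh} and is used in the reductions of~\cite{JKMS,ALW,ABHS,BDW}. A row then needs about $n/r$ bits, and a column spends none on agreement.

Next, each row and each column becomes a bin. Selecting an entry corresponds to moving an item from its row bin to its column bin. To confine an item to two bins $u$ and $v$, we write the five coefficients of $(X-u)^2(X-v)^2$ into its size.

\subsection{From Subset Sum to Scheduling}

As shown in~\cite{BDW}, due dates or weights can force a group of $k$ jobs onto $k$ different machines. Suppose in addition that the $\ell$-th job may use only machine $\ell$ or $\ell+1$, cyclically. Then just two placements remain: every job stays, or every job advances. The difference between the two load vectors can be any vector with coordinate sum zero. One group thus simulates one item of a $(k-1)$-dimensional \SSum instance, and no equality test is needed.

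\subsection{Organisation of the paper}
Section~\ref{sec:prelim} collects three encoding tools. Sections~\ref{sec:ss} and~\ref{sec:clique} reduce \SSum and \Clique to \Tab, and Section~\ref{sec:sched} treats scheduling. Section~\ref{sec:equiv} reduces \Tab to \BP and \BP to \SSum, which completes Theorems~\ref{thm:main} and~\ref{thm:quant}. Section~\ref{sec:concl} discusses the remaining gap.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, $z[j]$ for the $j$-th coordinate of $z$, and $\unit_j$ for the $j$-th unit vector. Logarithms are binary. Running times omit factors polynomial in the input length, which does not affect $\beta_k$, $\sigma$ or $\tau$. In \SSum we assume $n,t\ge2$ and that all items lie in $\{0,\dots,t\}$. The Bin Packing instances we construct have distinct items, as required in~\cite{BDW}, while our upper bound allows repetitions.

We describe most numbers as vectors and then \emph{flatten} them as follows.

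\begin{observation}\label{obs:flat}
Let $M,Z_1,\dots,Z_d$ be positive integers, and let $\mathcal B$ be the set of all $z\in\Z^d$ with $|z[j]|\le MZ_j$ for every $j$. The additive map
\[
\enc z:=\sum_{j=1}^d z[j]\prod_{h<j}(2MZ_h+1)
\]
is injective on $\mathcal B$. For $z\in\mathcal B$ we have $|\enc z|\le(3M)^d\prod_jZ_j$, and $\enc z>0$ if $z[d]>0$.
\end{observation}

This is the balanced mixed-radix representation of integers. Consider at most $M$ vectors whose coordinates are bounded in absolute value by $Z_1,\dots,Z_d$. A signed sum of them equals a target in $\mathcal B$ if and only if the same equation holds after flattening.

The next fact is a standard way to enforce one choice per block.

\begin{fact}\label{fact:powers}
Let $b\ge2$. If $(b-1)g$ numbers from $\{b^0,\dots,b^{g-1}\}$ sum to $b^g-1$, then each of these powers occurs exactly $b-1$ times.
\end{fact}
\begin{proof}
Replacing $b$ equal powers by the next power keeps the sum and decreases the number of terms. Repeating this ends in the base-$b$ expansion of $b^g-1$, which already has $(b-1)g$ terms. So no replacement took place.
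\end{proof}

The last tool is the digit splitting of~\cite[Appendix~C]{BDW}. We turn the carries into items instead of guessing them.

\begin{lemma}\label{lem:digits}
Fix $d\ge1$. From a \SSum instance one can compute in polynomial time $n':=n+(d-1)\lceil\log n\rceil$ vectors in $\Z^d$ and a target $y\in\Z^d$, with all coordinates at most $2nt^{1/d}$ in absolute value, such that the instance is solvable if and only if some of the vectors sum to $y$.
\end{lemma}
\begin{proof}
Let $b:=\lfloor t^{1/d}\rfloor+1$. Replace each item and the target by its $d$ digits in base $b$, least significant first. Add the vectors $2^s(\unit_{j+1}-b\,\unit_j)$ for $j\in[d-1]$ and $0\le s<\lceil\log n\rceil$. When at most $n$ numbers are added, every carry is below $n$, so the new vectors can supply the carries of any solution. Conversely, the map $z\mapsto\sum_jz[j]b^{j-1}$ sends the new vectors to $0$, the other vectors to their items, and $y$ to $t$.
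\end{proof}

\section{Subset-Sum-hardness of Bin Packing}\label{sec:ss}

We use the following lemma, whose proof is given in Section~\ref{sec:equiv}.

\begin{lemma}\label{lem:tabBP}
Given a \Tab instance and $k\ge2r$, one can compute an equivalent \BP instance with at most $12m+k$ items, all distinct, and $T\le AB\,(mk)^{\Oh(1)}$. The time is polynomial in $k$ and the input length, and all hidden constants are absolute.
\end{lemma}

The main step is the next reduction.

\begin{lemma}\label{lem:main}
Fix integers $k\ge2$ and $a\ge1$, and put $r:=\lfloor k/2\rfloor$ and $\eta:=(1+2\log r)/a$. \SSum reduces in polynomial time to \BP with at most $12r2^an+\Oh(\log n)$ items and
\[
T\le\bigl(2^{(1+\eta)n}\,t\bigr)^{1/r}\,n^{\Oh(1)}.
\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:digits} with $d=r$. Let $g:=\lceil n'/(ra)\rceil$ and add zero vectors until there are $rga$ vectors. Split them into blocks of size $a$, indexed by pairs $(i,p)$ with $i\in[r]$ and $0\le p<g$. A \emph{label} $\alpha\in\{0,\dots,2^a-1\}$ describes a subset of a block through its binary digits. Let $w(i,p,\alpha)\in\Z^r$ be the sum of that subset of block $(i,p)$.

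\paragraph{Construction.}
For every block $(i,p)$, label $\alpha$ and $j\in[r]$, create an entry $e(i,j,p,\alpha)$ in row $i$ and column $j$. This gives $m=r^2g2^a$ entries. The column value of the entry is $w(i,p,\alpha)[j]$, and column $j$ has target $y[j]$. With $Q:=r2^a$, the row values and the target of every row are
\[
\begin{array}{l@{\qquad}l}
\text{entry with }j<r: & \bigl(1,\ r^p,\ 0,\ 0,\ \alpha Q^p,\ \alpha^2\bigr),\\[3pt]
\text{entry with }j=r: & \bigl(0,\ 0,\ 1,\ 2^p,\ -(r-1)\alpha Q^p,\ -(r-1)\alpha^2\bigr),\\[3pt]
\text{target}: & \bigl((r-1)g,\ r^g-1,\ g,\ 2^g-1,\ 0,\ 0\bigr).
\end{array}
\]
We flatten these vectors with $M=m$ and bounds $(1,r^g,1,2^g,Q^g,r4^a)$.

\paragraph{Correctness.}
We claim that a set of entries of row $i$ meets the row target if and only if it equals
\begin{equation}\label{eq:row}
\{e(i,j,p,\alpha_p): j\in[r],\ 0\le p<g\}
\end{equation}
for some labels $\alpha_0,\dots,\alpha_{g-1}$. Summing the six coordinates shows that such a set meets the target.

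Conversely, take a set that meets the target. By Fact~\ref{fact:powers} and coordinates three and four, it contains for each $p$ exactly one entry in column $r$. Call its label $\alpha_p$. By the same fact and coordinates one and two, it contains for each $p$ exactly $r-1$ entries in the other columns (for $r=1$ this is trivial). Call their labels $\alpha_{p,1},\dots,\alpha_{p,r-1}$, and put
\[
D_p:=\sum_{h=1}^{r-1}\alpha_{p,h}-(r-1)\alpha_p.
\]
The fifth coordinate says that $\sum_pD_pQ^p=0$. The first nonzero $D_p$ would thus be divisible by $Q$. Since $|D_p|<Q$, all $D_p$ are zero. Using the sixth coordinate, we get
\[
\sum_p\sum_{h=1}^{r-1}(\alpha_{p,h}-\alpha_p)^2
=\sum_p\Bigl(\sum_{h=1}^{r-1}\alpha_{p,h}^2-(r-1)\alpha_p^2\Bigr)-2\sum_p\alpha_pD_p=0.
\]
Hence $\alpha_{p,h}=\alpha_p$ for all $p$ and $h$. Block $(i,p)$ has only $r-1$ entries with label $\alpha_p$ outside column $r$, so all of them are selected. This proves the claim.

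By~\eqref{eq:row}, the selections that meet all row targets correspond to the choices of one label per block, that is, to the subsets of the $rga$ vectors. The values in column $j$ add up to the $j$-th coordinate of the sum of this subset. So all column targets are met exactly when the subset sums to $y$.

\paragraph{Parameters of the reduction.}
As $k$ and $a$ are fixed, $g\le n/(ra)+\Oh(\log n)$ and $m\le r2^an+\Oh(\log n)$. Observation~\ref{obs:flat} gives
\[
A\le(3m)^6\cdot r4^a\cdot(2^{a+1}r^2)^g\le2^{(1+\eta)n/r}\,n^{\Oh(1)},
\]
and Lemma~\ref{lem:digits} gives $B\le2ant^{1/r}$. Now apply Lemma~\ref{lem:tabBP}.
\end{proof}

\section{Clique-hardness of Bin Packing}\label{sec:clique}

For \Clique we run the equality test in the columns as well as in the rows.

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
Let $G$ be a simple graph on $[N]$. For a vertex $u$ define
\[
\varphi(u):=(1,0,u,u^2),\qquad \psi(u):=\bigl(0,1,-(r-1)u,-(r-1)u^2\bigr).
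\]
For distinct $i,j\in[r]$ and every ordered pair $(u,v)$ of adjacent vertices, create an entry $e(i,j,u,v)$ in row $i$ and column $j$, with row value $\varphi(u)$ and column value $\varphi(v)$. For every $i\in[r]$ and vertex $u$, create a diagonal entry $e(i,i,u,u)$ with both values $\psi(u)$. Every target is $(r-1,1,0,0)$. After flattening with $M=r^2N^2$ we have $m,A,B\le N^{\Oh(1)}$.

If $u_1,\dots,u_r$ form a clique, the entries $e(i,j,u_i,u_j)$ for $i,j\in[r]$ meet all targets. Conversely, take a solution. Row $i$ contains exactly one selected diagonal entry, say $e(i,i,u_i,u_i)$, and $r-1$ other selected entries. The first vertices $u$ of the latter sum to $(r-1)u_i$, and their squares sum to $(r-1)u_i^2$. Thus $\sum(u-u_i)^2=0$, and all of them equal $u_i$. In the same way, every selected entry in column $j$ has second vertex $u_j$. So the $r-1$ selected off-diagonal entries of row $i$ are the entries $e(i,j,u_i,u_j)$ with $j\ne i$. Since all of these exist, $u_1,\dots,u_r$ form a clique. Lemma~\ref{lem:tabBP} with $k=2r$ completes the proof.
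\end{proof}

\section{Subset-Sum-hardness of Scheduling Problems}\label{sec:sched}

We use the grouped partition problems of~\cite{BDW} with group size $k$. Let $G_1,\dots,G_q$ be disjoint sets of $k$ integers each, and let $\mu$ be the sum of all their elements divided by $k$. We call the family
\begin{itemize}
\item \emph{balanced} if the integers can be distributed over $k$ bins so that every bin has load $\mu$ and receives one integer from each $G_i$;
\item \emph{weakly balanced} if $k-1$ bins can be filled disjointly so that each has load $\mu$, receives exactly $q$ integers, and receives at most $i$ integers from $G_1\cup\dots\cup G_i$ for every $i$.
\end{itemize}

\begin{lemma}[{\cite[Lemmas 7.1, 7.2, 7.6 and 7.8, with $s=1$]{BDW}}]\label{lem:BDW}
Let $k\ge2$ and $m=kq$, and suppose that all the integers lie in $[W(1-m^{-10}),W]$ for an integer $W\ge m^{10}$. For each of $P_k|r_j|C_{\max}$, $P_k||\Sigma U_j$, $P_k||\Sigma w_jC_j$ and $P_{k-1}||\Sigma p_jU_j$, one can compute in polynomial time a decision instance whose processing times are these $m$ integers. It is a yes-instance if the family is balanced, and a no-instance if the family is not weakly balanced.
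\end{lemma}

\begin{lemma}\label{lem:rotate}
Fix $k\ge2$. From a \SSum instance one can compute in polynomial time a family as in Lemma~\ref{lem:BDW} with $q=\Oh(n)$ and $W\le t^{1/(k-1)}n^{\Oh(1)}$. The family is balanced if the instance is solvable, and is not weakly balanced otherwise.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:digits} with $d=k-1$ and append $n'+1$ zero vectors. Call the resulting vectors $w_1,\dots,w_{q-1}$, so that $q=2n'+2$. If some of them sum to $y$, then some set of exactly $n'$ of them does. Extend $y$ and each $w_i$ by a $k$-th coordinate that makes its coordinate sum zero. This does not change the solutions.

\paragraph{Construction.}
Indices $\ell\in[k]$ are read cyclically. Let $u_{i,\ell}:=-(w_i[1]+\dots+w_i[\ell])$. Since $u_{i,k}=0$, we have $u_{i,\ell-1}-u_{i,\ell}=w_i[\ell]$ for all $\ell$. Define vectors in $\Z\times\Z\times\Z^k$ by
\begin{align*}
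z_{i,\ell}&:=(u_{i,\ell},\ i,\ \unit_\ell)\qquad\text{for }i<q,\\
z_{q,\ell}&:=\Bigl(-y[\ell]-\sum_{i<q}u_{i,\ell},\ \ q,\ \ -(n'+1)\unit_\ell-n'\unit_{\ell-1}\Bigr).
\end{align*}
These $m=kq$ vectors are distinct, and their sum is $kz^*$ for $z^*:=(0,q(q+1)/2,\mathbf 0)$. In absolute value, their first coordinates are at most $t^{1/(k-1)}n^{\Oh(1)}$ and all others are at most $q$. Flatten them with $M=m$ and these bounds, and let $Z:=\max_{i,\ell}|\enc{z_{i,\ell}}|$. Put
\[
W:=2Zm^{10},\qquad G_i:=\{W-Z+\enc{z_{i,\ell}}:\ell\in[k]\}.
\]
Then $W$ has the stated size, and all integers lie in $[W-2Z,W]=[W(1-m^{-10}),W]$. A bin with $q$ integers has load $\mu$ if and only if its vectors sum to $z^*$.

\paragraph{Correctness.}
For $S\subseteq[q-1]$, let $\pi_S$ be the distribution that puts $z_{i,\ell}$ into bin $\ell+1$ if $i\in S$, and into bin $\ell$ otherwise. Under $\pi_S$, the first coordinate in bin $\ell$ is
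\begin{equation}\label{eq:rot}
\sum_{i\in S}(u_{i,\ell-1}-u_{i,\ell})-y[\ell]=\sum_{i\in S}w_i[\ell]-y[\ell].
\end{equation}
If $S$ is a solution of size $n'$, this is zero, the second coordinate is $q(q+1)/2$, and the last $k$ coordinates cancel. So the family is balanced.

Conversely, suppose that it is weakly balanced. We first use the group indices as in~\cite[Section~5]{BDW}. In each of the $k-1$ bins, the $i$-th smallest group index is at least $i$, and the $q$ indices sum to $q(q+1)/2$. So the bin holds one vector from each group. The remaining vectors form a $k$-th bin with the same property and with sum $z^*$.

Number the bins so that bin $\ell$ holds $z_{q,\ell}$. By the last $k$ coordinates, every other vector in this bin has the form $z_{i,\ell}$ or $z_{i,\ell-1}$. Thus each $z_{i,\ell}$ lies in bin $\ell$ or $\ell+1$. If it lies in bin $\ell+1$, then $z_{i,\ell+1}$ cannot also lie there, so it lies in bin $\ell+2$. Continuing around the cycle, the whole group advances. Hence the distribution is $\pi_S$ for some $S$, and~\eqref{eq:rot} gives $\sum_{i\in S}w_i=y$.
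\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sched}]
Compose Lemmas~\ref{lem:rotate} and~\ref{lem:BDW}, with $k$ bins for (a) and $k+1$ bins for (b). There are $m=\Oh(n)$ jobs, and $T\le mW$.
\end{proof}

\section{Equivalence of Bin Packing and Subset Sum}\label{sec:equiv}

\subsection{Tables vs.\ Bin Packing}

We prove Lemma~\ref{lem:tabBP} through the following problem. It is a version of all-or-nothing flow (see~\cite{BCW}) with signed values and parallel arcs.

\Problem{\Flow}
{Arcs $e\in[m]$ on the vertex set $[k]$, each with a tail $e^-$, a head $e^+\ne e^-$ and a value $v_e\in\Z$; demands $d_1,\dots,d_k\in\Z$.}
{$V:=\max\{1,\max_e|v_e|\}$.}
{Is there $S\subseteq[m]$ with $\sum_{e\in S:\,e^+=\ell}v_e-\sum_{e\in S:\,e^-=\ell}v_e=d_\ell$ for all $\ell\in[k]$?}

Whenever a necessary condition stated below fails, the reduction outputs a trivial no-instance.

\begin{lemma}\label{lem:tabflow}
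\Tab reduces in polynomial time to \Flow with $2r$ vertices, at most $3m$ arcs and $V\le81m^2AB$.
\end{lemma}
\begin{proof}
A solution requires $\sum_i|R_i|\le mA$ and $\sum_j|C_j|\le mB$. Take vertices $\mathsf r_1,\dots,\mathsf r_r,\mathsf c_1,\dots,\mathsf c_r$ and values in $\Z^2$. An entry $e$ in row $i$ and column $j$ yields
\begin{itemize}
\item a \emph{main arc} $\mathsf r_i\to\mathsf c_j$ of value $(\rho_e,\kappa_e)$;
\item an arc $\mathsf r_1\to\mathsf r_i$ of value $(0,\kappa_e)$, if $i\ne1$;
\item an arc $\mathsf c_j\to\mathsf c_1$ of value $(\rho_e,0)$, if $j\ne1$.
\end{itemize}
For $i,j\ne1$, the demand is $(-R_i,0)$ at $\mathsf r_i$ and $(0,C_j)$ at $\mathsf c_j$. It is $(-R_1,-\sum_jC_j)$ at $\mathsf r_1$ and $(\sum_iR_i,C_1)$ at $\mathsf c_1$.

Together, the arcs of $e$ carry $\rho_e$ from $\mathsf r_i$ to $\mathsf c_1$ in the first coordinate, and $\kappa_e$ from $\mathsf r_1$ to $\mathsf c_j$ in the second. So the arcs of all entries in a solution meet the demands. Conversely, only main arcs affect the first coordinate at a row vertex or the second coordinate at a column vertex. So the main arcs of a feasible arc set give a solution of the table. Flatten with $M=3m$ and bounds $(A,B)$.
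\end{proof}

\begin{lemma}\label{lem:flowBP}
\Flow on $k$ vertices reduces to \BP with at most $4m+k$ items, all distinct, and $T\le V(mk)^{\Oh(1)}$. The time is polynomial and the hidden constants are absolute.
\end{lemma}
\begin{proof}
Regard arc $e$ as an item of size $v_e$ that goes to bin $e^+$ if $e$ is chosen, and to bin $e^-$ otherwise. The demands then say that bin $\ell$ has load $t_\ell:=d_\ell+\sum_{e:\,e^-=\ell}v_e$. A solution requires $\sum_\ell t_\ell=\sum_ev_e$ and $|t_\ell|\le mV$.

\paragraph{Confining the items.}
Let $P_e(X):=(X-e^-)^2(X-e^+)^2$. We identify this polynomial with its five coefficients, the leading one last. They are at most $(k+1)^4$ in absolute value. For each $e\in[m]$ create four vectors in $\Z^7$:
\[
(v_e,\,2e-1,\,P_e),\qquad(0,\,1-2e,\,P_e),\qquad(0,\,2e,\,P_e),\qquad(0,\,-2e,\,P_e).
\]
Their second coordinates make all $4m$ vectors distinct. Bin $\ell$ gets the target
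\[
y_\ell:=\Bigl(t_\ell,\ 0,\ 2\sum_{e:\,\ell\in\{e^-,e^+\}}P_e\Bigr).
\]
The targets have the same sum as the vectors.

Given a solution of the flow instance, put the first two vectors of $e$ into the bin of item $e$, and the last two into the other endpoint of $e$. This meets all targets. Conversely, take any distribution of the vectors that meets the targets. The polynomials in bin $\ell$ sum to a polynomial that vanishes at $X=\ell$. Each of them is nonnegative there, so each of them vanishes there. Thus every vector of $e$ lies in bin $e^-$ or $e^+$, and the positions of the vectors $(v_e,2e-1,P_e)$ solve the flow instance.

Flatten with $M=4m$. We obtain distinct positive integers $s_1,\dots,s_{4m}$ and targets $u_1,\dots,u_k$, with
\[
U:=\sum_is_i=\sum_\ell u_\ell\le V(mk)^{\Oh(1)}.
\]
A solution requires all $u_\ell\ge0$.

\paragraph{Equalising the capacities.}
Take the items $ks_1,\dots,ks_{4m}$, the fillers $f_\ell:=k(3U-u_\ell)+\ell$ for $\ell\in[k]$, and the capacity $T:=3kU+k$. The fillers exceed $2kU$ and differ modulo $k$, so all items are distinct. No two fillers fit together, so a packing has one in each bin. The space next to $f_\ell$ is $ku_\ell+k-\ell$. It holds a set of items $ks_i$ exactly when the corresponding $s_i$ sum to at most $u_\ell$. Since $\sum_is_i=\sum_\ell u_\ell$, a packing exists if and only if all targets can be met exactly.
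\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tabBP}]
Apply Lemma~\ref{lem:tabflow}, add $k-2r$ isolated vertices of demand zero, and apply Lemma~\ref{lem:flowBP}.
\end{proof}

\subsection{Bin Packing vs.\ Subset Sum}

The converse combines two familiar steps. We fill the unused space with few items (cf.~\cite[Section~8]{BDW}), and we group choices into blocks to save bookkeeping bits (cf.~\cite{ABHS}).

\begin{lemma}\label{lem:converse}
For every $k\ge2$ we have $\beta_k\le(k-1)\sigma$.
\end{lemma}
\begin{proof}
Take a \BP instance, and let $F$ be $kT$ minus the total size of its items. If $F<0$, reject. While $F>0$, add an item of size $\lceil F/k\rceil$ and update $F$. This preserves feasibility, because in any packing some bin has that much room. Each step multiplies $F$ by at most $1-1/k$. We end with $m=n+\Oh(k\log(kT))$ items of total size $kT$. They fit if and only if the first $k-1$ bins can each be given load exactly $T$.

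Fix an integer $a\ge1$ and split the items into $g:=\lceil m/a\rceil$ blocks of size at most $a$, numbered $0,\dots,g-1$. For each block $p$ and each assignment of its items to the $k$ bins, create the vector
\[
(\lambda_1,\dots,\lambda_{k-1},\,2^p,\,1),
\]
where $\lambda_\ell$ is the load that the assignment puts on bin $\ell$. Discard duplicates. The target is $(T,\dots,T,2^g-1,g)$. By Fact~\ref{fact:powers}, the last two coordinates are met exactly when one vector is chosen per block. So the target is a subset sum if and only if the items fit. Flattening with $M:=gk^a$ gives a \SSum instance with at most $M$ items and
\[
t\le(3M)^{k+1}(kT)^{k-1}2^g.
\]
Let $\gamma>\sigma$, and solve this instance in time $\Oh(2^{\delta M}t^\gamma)$ with $\delta:=k^{-a}$. Up to polynomial factors, this is
\[
2^{(1+\gamma)g}\,T^{(k-1)\gamma}\le\Oh\bigl(2^{(1+\gamma)n/a}\,T^{(k-1)\gamma+c/a}\bigr),
\]
where $c$ depends only on $k$ and $\gamma$. As $a$ is arbitrary, $\beta_k\le(k-1)\gamma$.
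\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:quant}}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
The upper bound is Lemma~\ref{lem:converse}. For the lower bound let $\gamma>\beta_k$ and $r=\lfloor k/2\rfloor$. By Lemma~\ref{lem:main}, for all $a$ and all $\delta>0$ we can solve \SSum in time
\[
2^{12\delta r2^an}\,(2^nt)^{(1+\eta)\gamma/r}\,n^{\Oh(1)}.
\]
Hence $\tau\le12\delta r2^a+(1+\eta)\gamma/r$. Letting first $\delta\to0$ and then $a\to\infty$ gives $\tau\le\gamma/r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i), put $\delta:=\tau/22$, and fix $k\ge2$. Apply Lemma~\ref{lem:main} with $a:=\lceil\log k\rceil$. Then $2^a\le2k$, $\eta\le2$ and $k/3\le r\le k/2$. So the instance has $n^*\le12k^2n+\Oh(\log n)$ items, and $T^k\le(2^nt)^9n^{\Oh(1)}$. Solving it in time $\Oh(2^{\delta n^*/k^2}T^{\delta k})$ would solve \SSum in time $(2^nt)^{21\delta}n^{\Oh(1)}$, contradicting $21\delta<\tau$. Thus (i) implies (iii).

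Statement (iii) gives $\beta_k\ge\delta k$ for all $k$, and hence (ii). Clearly (ii) implies (iv). Finally, if (i) fails then $\sigma=0$, so all $\beta_k$ vanish by Lemma~\ref{lem:converse}, and (iv) fails.
\end{proof}

\section{Conclusion and Future Work}\label{sec:concl}

The $2^{o(n)}T^{o(k)}$ lower bound for \BP holds exactly when \SSum is exponentially hard. The exponents of $T$ in the four scheduling problems are optimal as long as the exponent of $t$ in \SSum is. Neither statement depends on the status of ETH.

The main open question is whether $\beta_k=(k-1)\sigma$. In our Bin Packing instances, as in those of~\cite[Section~4]{BDW}, every item has at most two possible bins once the bins are named. Such instances can be solved faster than by the dynamic program. The proof combines Fourier inversion with the matrix multiplication technique of Williams~\cite{Wil}. We write $\omega<3$ for the matrix multiplication exponent.

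\begin{proposition}\label{prop:limit}
Fix $k\ge4$ and $\eps>0$, and let $s:=\lfloor(k-1)/3\rfloor$. \Flow on $k$ vertices can be solved in time $m^{\Oh(1)}V^{k-1-(3-\omega)s+\eps}$.
\end{proposition}
\begin{proof}
We may assume $\sum_\ell d_\ell=0$ and $|d_\ell|\le mV$. It then suffices to meet the first $k-1$ demands modulo $Q:=2mV+1$. With $\zeta:=\exp(2\pi\mathrm i/Q)$ and $\xi_k:=0$, the number of solutions is
\[
Q^{-(k-1)}\sum_{\xi_1,\dots,\xi_{k-1}\in\Z_Q}\ \prod_{\ell<k}\zeta^{-\xi_\ell d_\ell}\prod_{e\in[m]}\bigl(1+\zeta^{(\xi_{e^+}-\xi_{e^-})v_e}\bigr).
\]
Form three groups of $s$ variables and enumerate the values of the other $k-1-3s$. Every factor involves at most two groups. So each remaining sum is the trace of a product of three $Q^s\times Q^s$ matrices, with entries of modulus at most $2^m$. Rounding the entries to $\Oh(m+\log Q)$ bits changes the final count by less than $1/2$. We multiply the rounded matrices exactly, in total time $m^{\Oh(1)}Q^{k-1-3s+\omega s+\eps}$.
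\end{proof}

So for $k\ge4$ no lower bound with exponent $k-1$ can pass through Lemma~\ref{lem:flowBP}. This suggests looking for gadgets in which items choose among three or more bins. A more modest goal is to prove $\beta_k\ge ck\sigma$ for an absolute constant $c>0$. For this it would be enough to replace the factor $2^{(1+\eta)n}$ in Lemma~\ref{lem:main} by $2^{\eta n}t^{\Oh(1)}$, with an absolute constant in the exponent.

\end{document}
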